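\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\m}{\mathbf m}
\newcommand{\h}{\mathbf h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A reciprocity law for metaplectic Whittaker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Whittaker coefficients of an automorphic form on an $n$-fold cover of $\GL_r$ have in general no Euler product. We show that over $\mathbb F_q(t)$ they are governed by a single unitary matrix, independent of $r$, on a product of Fock spaces. Its rows are the coefficients of explicit automorphic functions, and it obeys a reciprocity law that interchanges the index of a coefficient with the parameter of the function. The same matrix carries the coefficients of cusp forms on the cover of $\GL_r$, with level of degree $s$, to those of cusp forms on the cover of $\GL_s$, with level of degree $r$.
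\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unramified principal series representation of the $n$-fold metaplectic cover of $\GL_r$ over a local field has $n^r$ Whittaker functionals. The resulting functions are now well understood. Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} describe them by lattice models whose transfer matrices act on a Fock space, and find that many of them are Iwahori Whittaker functions of the linear group multiplied by Gauss sums. The parahoric form of this duality, which they conjectured, was proved by Venkateswaran \cite{Ven}.

The reason for studying these functions is global. An automorphic form singles out one vector in the tensor product of the local spaces of functionals, and this vector is in general not a pure tensor. The Hecke relations therefore leave infinitely many Whittaker coefficients undetermined \cite{KP}. The Cauchy identity in \cite{BBBG} was proved with Rankin--Selberg convolutions of such coefficients in mind. The problem is to find global laws that the coefficients satisfy.

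Over the rational function field there are results of two kinds.
\begin{itemize}
\item The Eisenstein series and theta functions on covers of $\GL_2$ were studied by Hoffstein \cite{Hof} and Patterson \cite{Pat}.
\item The coefficients of Borel Eisenstein series are Weyl group multiple Dirichlet series; see \cite{Chen}. For a fixed index these are rational functions, and they can be expressed through their own $p$-parts \cite{CG,Fri}. See \cite{SW} for a geometric treatment of such series.
\end{itemize}
Both rest on the expansion of an Eisenstein series in Gauss sums, and neither applies to cusp forms.

In this paper we prove a duality for the global coefficients themselves, in every rank and for every degree of the cover. The index of a coefficient is a chain of polynomials $\m$, which amounts to a partition at each prime. We attach an automorphic function $P_\h$ to each chain $\h$ as well. Theorem~\ref{thm:A} says that the coefficients of the $P_\h$ form a unitary matrix, and that
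\begin{center}
\emph{the $\m$-th coefficient of $P_\h$ is the $\h$-th coefficient of $P_\m$ on the conjugate cover.}
\end{center}
The two functions usually live on groups of different ranks. Theorem~\ref{thm:C} says that the same matrix acts on the coefficients of cusp forms with level: the convolution of such a form with $P_\h$ is the $\h$-th coefficient of another form, for which the rank and the degree of the level have been exchanged. This is in the spirit of the conjecture of Bump and Hoffstein \cite{BH} that metaplectic convolutions are again Whittaker coefficients.

Both theorems come from a description of metaplectic forms by linear algebra over the constant field, in which the cover becomes a character of a determinant and the duality becomes a finite Fourier transform. Several of the ingredients are borrowed.
\begin{itemize}
\item The correspondence between pairs of matrices modulo feedback and bundles on the projective line comes from control theory \cite{HH,MH}.
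\item Twisted equivariant objects on pairs consisting of a matrix and a vector are the subject of the mirabolic theory \cite{GG,Tra,BFGT}. Our basis of the Fock space follows the iterated Fourier transforms of Bernstein--Zelevinsky \cite{BZ} and Laumon \cite{Lau2}.
\item The reciprocity law is an arithmetic relative of Wilson's bispectral involution \cite{Wil}. The exchange of rank and level is modeled on Harnad duality \cite{Har,Yam} and on the Fourier transform of local systems \cite{Lau1}.
\end{itemize}
For linear groups a transfer of this kind is provided by \cite{Lau1} and Lafforgue's theorem \cite{Laf}, and the Whittaker coefficients follow from the Hecke eigenvalues. We claim nothing new in that case. For covers, a transfer of eigenvalues says little about the coefficients, and these are our subject.

The results concern the rational function field only. The method uses the additive structure of the affine line, and we prove nothing for number fields or for curves of higher genus.

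\section{Statement of results}\label{sec:results}

Let $k=\mathbb F_q$. Fix a nontrivial character $\psi$ of $k$ and a character $\chi$ of $k^\times$ of order $n\geq2$ with $\chi(-1)=1$. The last condition allows us to ignore the order of the factors in a wedge product. We put $\chi(0)=0$, and
\[
R=k[t],\qquad F=k(t),\qquad F_\infty=k((t^{-1})),\qquad \mathcal O=k[[t^{-1}]].
\]
The coefficient of $t^{-1}$ is denoted by $\res$. For a monic $a\in R$ of degree $r$ we identify $R/a$ with $k^r$ by $t^{i-1}\leftrightarrow e_i$, and let $C_a$ be the matrix of multiplication by $t$.

Let $H=F_\infty^r$ and $H_-=t^{-1}\mathcal O^r$, so that $H=R^r\oplus H_-$. A \emph{lattice} is a module $L=gR^r$ with $g\in\GL_r(F_\infty)$. Its determinant line and degree are
\[
\mathcal D(L)=\det\frac{H}{L+H_-}\otimes\det(L\cap H_-)^{-1},\qquad
\deg L=\dim\frac{H}{L+H_-}-\dim(L\cap H_-).
\]
We call $L$ \emph{positive} if $L\cap H_-=0$. For a monic $b\in R$, a \emph{point of level $b$} is a triple $(L,z,\omega)$ with $z\colon L\to R/b$ an $R$-linear surjection and $0\neq\omega\in\mathcal D(L)$. A function on points is \emph{genuine} if
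\[
\varphi(L,z,c\omega)=\bar\chi(c)\varphi(L,z,\omega)\qquad(c\in k^\times).
\]
We set $\varphi(L,z,\omega)=0$ if $z$ is not surjective, and omit $z$ when $b=1$.

The lines $\mathcal D(L)$ define the determinantal central extension of $\GL_r(F_\infty)$ by $k^\times$ \cite{ADK}, and $\chi$ turns it into an $n$-fold metaplectic cover. Genuine functions on points are thus the classical form of the genuine functions on $\GL_r(F)\backslash\widetilde{\GL}_r(\mathbb A)$ that are fixed, at the finite places, by the mirabolic congruence subgroup of level $b$. We use this dictionary only in order to speak of cusp forms and Eisenstein series.

The group $K=\GL_r(\mathcal O)$ preserves $H_-$, so it acts on points. Let $K_1$ be its first congruence subgroup. For $a$ monic of degree $r$, a genuine function has \emph{type $a$} if it transforms under $K_1$ by
\[
\psi_a(1+\Xi t^{-1}+\cdots)=\psi(\tr C_a\Xi).
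\]
Let $N$ be the upper unipotent group and $\psi_N(u)=\psi(\sum_i\res u_{i,i+1})$. The characters $\psi_a$ and $\psi_N$ agree on $N_1=N(F_\infty)\cap K_1$.

For a tuple $\m=(m_1,\dots,m_r)$ of monic polynomials let $L_\m=\bigoplus m_iRe_i$. If $u\in N(F_\infty)$, filtering by the standard flag shows that $uL_\m$ is positive and that the monomials $t^je_i$ with $0\leq j<\deg m_i$ form a basis of $H/(uL_\m+H_-)$. Let $\omega_\m$ be their wedge product. It is preserved by $N_1$, as is the map $z_0(x)=x_r\bmod b$.

A \emph{chain} is a sequence $\m=(m_1,m_2,\dots)$ of monic polynomials, almost all equal to $1$, with $m_{i+1}\mid m_i$. Its degree is $|\m|=\sum\deg m_i$, and its length is the number of entries different from $1$. The \emph{Whittaker coefficient} of $\varphi$ at a chain of length at most $r$ is
\begin{equation}\label{eq:W}
W_\varphi(\m)=q^{\sum_i(\frac{r+1}2-i)\deg m_i}\int_{N(F_\infty)/\Gamma}\varphi(uL_\m,z_0,\omega_\m)\,\bar\psi_N(u)\,du .
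\end{equation}
Here $\Gamma$ is any subgroup of finite index in $N(R)$ that fixes $L_\m$, and $du$ has total mass $1$. For longer chains $W_\varphi(\m)=0$.

\subsection{Results in level one}

Let $\h$ be a chain of degree $d\geq1$, and let $a$ be a monic multiple of $h_1$, of degree $r$. Put
\[
\Lambda_\h=\bigoplus_{i\geq0}t^i\,h_{i+1}(C_a)k^r\subset R^r,\qquad
\nu(\h)=\tfrac12\Bigl(d(r-1)-\sum_i(\deg h_i)^2\Bigr).
\]
Let $\omega'_\h\in\mathcal D(\Lambda_\h)$ be the wedge product of the $t^ie_j$ with $j\leq\deg h_{i+1}$. We will see that there is a function $P^a_\h$ of level $1$ and type $a$, supported on the $K_1$-orbit of $\Lambda_\h$, with $P^a_\h(\Lambda_\h,\omega'_\h)=q^{\nu(\h)}$. It is clearly unique. We write $P_\h$ when $a=h_1$.

\begin{maintheorem}\label{thm:A}
For chains $\h$ and $\m$ of degree $d$, let $\Omega_\chi(\h,\m)$ be the Whittaker coefficient of $P^a_\h$ at $\m$. It does not depend on $a$, and it has the following properties.
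\begin{enumerate}
\item[(i)] The square matrix $\Omega_\chi$ is unitary.
\item[(ii)] We have the reciprocity law $\Omega_\chi(\h,\m)=\Omega_{\bar\chi}(\m,\h)$.
\end{enumerate}
\end{maintheorem}

Orthogonality of the rows is an exact global Cauchy identity. Orthogonality of the columns is an exact Kuznetsov formula, in which all ranks occur together and there is no Kloosterman term. If $h_1$ and $m_1$ are irreducible, then $P_\h$ and $P_\m$ are cuspidal by Lemma~\ref{lem:elliptic}, so (ii) compares cusp forms on covers of $\GL_{\deg h_1}$ and $\GL_{\deg m_1}$.

\begin{example}
Let $q$ be odd, let $\chi_2$ be the quadratic character, and take $\h=(t^2-\eta)$ and $\m=(t^2-\mu)$. Formula \eqref{eq:Omega} below gives
\[
\Omega_\chi(\h,\m)=q^{-2}\sum_{x\in k}\psi(x^2)\sum_{c\in k^\times}\chi\chi_2(c)\,\bar\psi(\mu c+\eta/c).
\]
In this case the reciprocity law is the substitution $c\mapsto1/c$.
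\end{example}

\begin{maincorollary}\label{cor:B}
Every genuine function $\varphi$ of level $1$ and type $a$ satisfies, for $|\m|=d\geq1$,
\[
W_\varphi(\m)=\sum_{|\h|=d,\ h_1\mid a}q^{-\nu(\h)}\varphi(\Lambda_\h,\omega'_\h)\,\Omega_\chi(\h,\m).
\]
In particular $\sum_{|\m|=d}|W_\varphi(\m)|^2=\sum_{|\h|=d,\ h_1\mid a}q^{-2\nu(\h)}|\varphi(\Lambda_\h,\omega'_\h)|^2$.
\end{maincorollary}

Every tame principal series at $\infty$ contains vectors of type $t^r$, so the corollary applies to the corresponding Borel Eisenstein series and to their residues. For $a=t^r$ the chains $\h$ are partitions placed at the prime $t$. Thus the coefficients of such a form, at all indices at once, are the image under $\Omega_\chi$ of a vector in one local Fock space.

\subsection{Results in higher level}

Let $a$ and $b$ be monic of degrees $r,s\geq1$, and let $\alpha$ and $\beta$ be Dirichlet characters modulo $a$ and $b$. Let $\cS(\psi,\alpha,\beta)$ be the space of genuine functions of rank $r$, level $b$ and type $a$ such that, for every point $P=(L,z,\omega)$,
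\[
\varphi(x(C_a)P)=\alpha(x)\varphi(P),\qquad \varphi(L,yz,\omega)=\beta(y)\varphi(P)
\qquad(x\in(R/a)^\times,\ y\in(R/b)^\times).
\]
Write $\cS_d$ for its restriction to points of degree $d$, and $\cS_d^+$ for its restriction to positive points of degree $d$. The Whittaker coefficients of degree $d$ depend only on the latter restriction.

We also need the coefficients at the opposite cusp. For $\m$ prime to $b$, define $W^*_\varphi(\m)$ by \eqref{eq:W}, with $\varphi(uL_\m,z_0,\omega_\m)$ replaced by $q^{s(r-1)/2}$ times the average of $\varphi(uL_\m,z,\omega_\m)$ over all $z$ with $z(m_1e_1)=m_1$.

Let $\mathcal C_j$ be the space of functions on $\Mat_j(k)$ with $c(gAg^{-1})=\chi(\det g)c(A)$. These are the genuine functions of an $R$-module of dimension $j$ together with a generator of its determinant. The Hecke operator $T_c\colon\cS_{d+j}\to\cS_d$ is
\[
T_c\varphi(L,z,\omega)=q^{-jr/2}\sum_{L'\subset L,\ \dim L/L'=j}\overline{c(L/L',\omega')}\;\varphi(L',z|_{L'},\omega'\otimes\omega),
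\]
where we use $\mathcal D(L')=\det(L/L')\otimes\mathcal D(L)$. It also maps $\cS^+_{d+j}$ to $\cS^+_d$. The transform $\hat c(B)=q^{-j^2/2}\sum_A\psi(\tr AB)c(A)$ preserves $\mathcal C_j$. Finally, define the Gauss sum and the power residue symbol
\[
\tau(\alpha)=q^{-r/2}\sum_{y\bmod a}\alpha(y)\,\bar\psi\bigl(\res(y/a)\bigr),\qquad
\Bigl(\frac a\h\Bigr)=\prod_i\chi\bigl(\det a(C_{h_i})\bigr).
\]

\begin{maintheorem}\label{thm:C}
Suppose that $\alpha^n$ and $\beta^n$ are primitive. For every $d\geq0$ there is an isomorphism
\[
\cS_d^+(\psi,\alpha,\beta)\longrightarrow\cS_d^+(\bar\psi,\beta,\alpha),\qquad\varphi\mapsto\hat\varphi,
\]
from rank $r$ and level $b$ to rank $s$ and level $a$, with the following properties.
\begin{enumerate}
\item[(i)] For every chain $\h$ of degree $d\geq1$ that is prime to $a$,
\[
\sum_{|\m|=d}W_\varphi(\m)\,\overline{\Omega_\chi(\h,\m)}=\tau(\alpha)\Bigl(\frac a\h\Bigr)W^*_{\hat\varphi}(\h),
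\]
where the coefficient on the right is formed with $\bar\psi$.
\item[(ii)] For every $c\in\mathcal C_j$ we have $\widehat{T_c\varphi}=T_{\hat c}\,\hat\varphi$.
\end{enumerate}
\end{maintheorem}

By an \emph{eigenform} we mean a nonzero $\varphi\in\cS$ with $T_c\varphi=\lambda(c)\varphi$ for all $c\in\mathcal C_j$ and all $j\geq1$.

\begin{maincorollary}\label{cor:D}
Suppose in addition that $a$ or $b$ is irreducible. Then the eigenforms in $\cS(\psi,\alpha,\beta)$ and in $\cS(\bar\psi,\beta,\alpha)$ are cusp forms, and $\varphi\mapsto\hat\varphi$ extends uniquely to a bijection between them. The eigenvalues are related by $\hat\lambda(\hat c)=\lambda(c)$, and the Whittaker coefficients by Theorem~\textup{\ref{thm:C}(i)}.
\end{maincorollary}

When $s=1$ the dual group is $\GL_1$. This gives a closed formula for the coefficients of a family of cusp forms of arbitrary rank.

\begin{maincorollary}\label{cor:E}
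Let $b=t$ in Theorem~\ref{thm:C}, and let $\varphi\in\cS(\psi,\alpha,\beta)$. There are constants $c_d$ such that, for every monic $m$ of degree $d\geq1$ with $m(0)\neq0$,
\[
W^*_\varphi(m,1,\dots,1)=c_d\,\bar\chi(m(0))\sum_{B\in\Mat_d(k)}\alpha\bigl(\det(t-B)\bigr)\,\chi\bigl(\det(e_1,Be_1,\dots,B^{d-1}e_1)\bigr)\,\bar\psi(\tr BC_m).
\]
The constant $c_d$ is zero only if $\varphi$ vanishes on the positive points of degree $d$.
\end{maincorollary}

\section{Lattices and matrices}\label{sec:matrices}

In this section $s=\deg b$ may be zero. A \emph{quadruple} $w=(A,X,U,Z)$ consists of matrices over $k$ of sizes $d\times d$, $d\times r$, $s\times d$ and $s\times r$. Put
\[
\tilde A=\begin{pmatrix}C_b&U\\0&A\end{pmatrix},\qquad
\tilde X=\begin{pmatrix}Z\\X\end{pmatrix},\qquad
\tilde\pi(x)=\res\bigl((t-\tilde A)^{-1}\tilde Xx\bigr)\quad(x\in H).
\]
We make $k^s\oplus k^d$ an $R$-module by letting $t$ act as $\tilde A$. It contains $k^s=R/b$ as a submodule. The map $\tilde\pi$ vanishes on $H_-$, and on $R^r$ it is the $R$-linear extension of $\tilde X$. Its component in $k^d$ is $\pi(x)=\res((t-A)^{-1}Xx)$.

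Call $w$ \emph{generating} if $\tilde\pi$ is onto. Such a $w$ defines a point $P(w)=(L,z,\omega)$ of degree $d$, where $L=R^r\cap\ker\pi$, $z=\tilde\pi|_L$, and $\pi$ takes $\omega$ to $e_1\wedge\dots\wedge e_d$. Given $\varphi$, let $\Phi(w)=\varphi(P(w))$ for generating $w$, and $\Phi(w)=0$ otherwise.

\begin{proposition}\label{prop:dictionary}
The map $\varphi\mapsto\Phi$ identifies the genuine functions of type $a$ on positive points of degree $d$ with the functions that are supported on generating quadruples and satisfy
\begin{align}
\Phi(gAg^{-1},gX,Ug^{-1},Z)&=\chi(\det g)\,\Phi(w)&&(g\in\GL_d(k)),\tag{Q1}\\
\Phi(A,X,U+\eta A-C_b\eta,Z+\eta X)&=\Phi(w)&&(\eta\in\Mat_{s\times d}(k)),\tag{Q2}\\
\Phi(A+XY,X,U+ZY,Z)&=\bar\psi(\tr C_aYX)\,\Phi(w)&&(Y\in\Mat_{r\times d}(k)).\tag{Q3}
\end{align}
\end{proposition}

\begin{proof}
Let $L\subset R^r$ and let $z\colon L\to R/b$ be onto. Then $R^r/\ker z$ is an extension of $R^r/L$ by $R/b$. A quadruple with this $L$ and $z$ is the same as a basis of $R^r/L$ together with a $k$-linear splitting of the extension. The substitutions in (Q1) and (Q2) are the changes of these two choices. So (Q1) and (Q2) describe the genuine functions on points with $L\subset R^r$.

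Let $w'$ arise from $w$ by the substitution in (Q3), and put $\kappa=1-Y(t-A)^{-1}X\in K_1$. Then $\tilde X\kappa=(t-\tilde A')(t-\tilde A)^{-1}\tilde X$, so $\tilde\pi'\circ\kappa=\tilde\pi$. If $x\in L$, then $\pi(t^ix)=0$ for all $i\geq0$. Hence $(t-A)^{-1}Xx$ has entries in $R$, and $\kappa x\in R^r$. The opposite substitution produces $\kappa^{-1}$. Therefore $P(w')=\kappa P(w)$, and $\psi_a(\kappa)=\bar\psi(\tr C_aYX)$.

Conversely, let $\kappa\in K_1$ satisfy $\kappa L\subset R^r$. The map $x\mapsto\res((1-\kappa)x)$ vanishes on $L+H_-$, so it equals $Y\pi$ for some $Y$. Since the residue pairing is nondegenerate, $\kappa=1-Y(t-A)^{-1}X$. Thus (Q3) expresses all the relations imposed by the type on points with $L\subset R^r$.

It remains to see that every positive lattice $L$ has a $K_1$-translate inside $R^r$. Choose a $k$-linear map $H\to k^r$ that equals $\res$ on $H_-$ and vanishes on $L$. It is continuous, so it has the form $x\mapsto\res(\kappa x)$ for a matrix $\kappa$. The first condition gives $\kappa\in K_1$. The second gives $\kappa L\subset R^r$, because $L$ is an $R$-module.
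\end{proof}

We will often use the following observation. For square matrices $A_1$ and $A_2$, call a matrix of the form $\zeta A_2-A_1\zeta$ a \emph{coboundary}. Then
\begin{equation}\label{eq:cob}
y(A_1)\zeta\equiv\zeta\,y(A_2)\quad\text{modulo coboundaries},\qquad y\in R.
\end{equation}

\section{The Fock space}\label{sec:Fock}

Let $\mathcal H_d$ be the space of functions on $\Mat_d(k)\times k^d$ with $\phi(gAg^{-1},gv)=\chi(\det g)\phi(A,v)$. We give it the inner product $|\GL_d(k)|^{-1}\sum_{A,v}\phi\,\overline{\phi'}$.

\subsection{Creation operators}

Let $m$ be monic of degree $l$, and let $\phi'\in\mathcal H_{d'}$ be supported on pairs with $m(A')v'=0$. For such a pair let $X_{v'}\colon R/m\to k^{d'}$ be the map $y\mapsto y(A')v'$, so that $A'X_{v'}=X_{v'}C_m$. Define $\Psi_m\phi'\in\mathcal H_{l+d'}$ to be zero unless the annihilator of $v$ is exactly $mR$, and otherwise by
\begin{equation}\label{eq:Psi}
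\Psi_m\phi'\left(\begin{pmatrix}C_m&D\\0&A'\end{pmatrix},e_1\right)=\sum_{v'}\psi(\tr DX_{v'})\,\phi'(A',v').
\end{equation}
Every pair with this annihilator is conjugate to one of the displayed form. That form is preserved exactly by the matrices $\left(\begin{smallmatrix}1&\zeta\\0&g'\end{smallmatrix}\right)$. The entry $\zeta$ changes $D$ by a coboundary, which does not affect the trace, and $g'$ multiplies the sum by $\chi(\det g')$. So $\Psi_m\phi'$ is well defined. These matrices form a group of order $q^{ld'}|\GL_{d'}(k)|$, and Parseval's formula in $D$ shows that $\Psi_m$ is an isometry.

For a chain $\m$ of length $\ell$, put
\[
\varepsilon_\m=\Psi_{m_1}\Psi_{m_2}\cdots\Psi_{m_\ell}1,\qquad 1\in\mathcal H_0.
\]
Operators $\Psi_m$ with different $m$ produce disjoint supports, so \emph{the $\varepsilon_\m$ are orthonormal}. On the support of $\varepsilon_\m$ the characteristic polynomial of $A$ is $\prod m_i$. Let $\mathfrak F_d\subset\mathcal H_d$ be the span of the $\varepsilon_\m$ with $|\m|=d$. We call $\bigoplus\mathfrak F_d$ the \emph{global Fock space}, since its basis is indexed by a partition at each prime.

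Since $\chi(-1)=1$, the substitution $v'\mapsto-v'$ shows that $\varepsilon_\m$ does not change when $\psi$ is replaced by $\bar\psi$. Writing the dependence on $\chi$ as a superscript, we conclude that
\begin{equation}\label{eq:conj}
\overline{\varepsilon^\chi_\m}=\varepsilon^{\bar\chi}_\m .
\end{equation}

\subsection{The Whittaker expansion}

Let $f$ be a genuine function on the pairs $(uL_\m,\omega)$, where $u\in N(F_\infty)$ and $\m$ runs over all $r$-tuples of monic polynomials of total degree $d$. By the Hermite normal form, these lattices include all sublattices of $R^r$ of degree $d$. Assume that $f$ transforms under $N_1$ by $\psi_N$, and define $W_f$ as in \eqref{eq:W}.

\begin{proposition}\label{prop:expansion}
Summing over the $X\in\Mat_{d\times r}(k)$ for which $(A,X)$ is generating, we have
\[
q^{-d(r-1)/2}\sum_{Xe_1=v}f(P(A,X))=\sum_{|\m|=d}W_f(\m)\,\varepsilon_\m(A,v).
\]
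\end{proposition}

\begin{proof}
The left side is a sum over surjections $R^r\to k^d$ that take $e_1$ to $v$. The group $N(R)$ permutes them, so we may replace $f$ by its average over $N(R)$. As $N(F_\infty)=N_1N(R)$, this average at a sublattice $u_0L_\m$, with $u_0\in N(F)$, is the mean value of $f(uu_0L_\m,\omega_\m)\bar\psi_N(u)$. That is $\psi_N(u_0)$ times the integral in \eqref{eq:W}. The integral vanishes unless $\psi_N$ is trivial on the stabilizer of $L_\m$ in $N(F)$, which means that $\m$ is a chain.

Let $\phi_\m(A,v)$ be the sum over $X$ for the function that equals $\psi_N(u_0)$ at $(u_0L_\m,\omega_\m)$ and vanishes for other tuples. It remains to prove that
\begin{equation}\label{eq:phim}
\phi_\m=q^{\sum_i(r-i)\deg m_i}\,\varepsilon_\m .
\end{equation}
Let $v_1=v,v_2,\dots,v_r$ be the columns of $X$. A term is nonzero when the vectors $A^jv_i$ with $j<\deg m_i$ form a basis and there are relations $m_iv_i=\sum_{j<i}x_{ji}v_j$ with $x_{ji}\in R$. Its value is then
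\[
\chi\bigl(\det(A^jv_i)\bigr)\prod_{i\geq2}\bar\psi\bigl(\res(x_{i-1,i}/m_i)\bigr).
\]
This proves \eqref{eq:phim} for $r=1$, and it is trivial for $d=0$. In general $v$ has annihilator $m_1R$, so we may take $(A,v)$ as in \eqref{eq:Psi} with $m=m_1$. Let $v_i'$ be the image of $v_i$ in $k^{d'}$. The determinant and the factors with $i\geq3$ are those attached to $v_2',\dots,v_r'$ and the chain $\m'=(m_2,m_3,\dots)$.

For $i=2$, the number $\res(x_{12}/m_2)$ is the coefficient of $t^{l-1}$ in $m_1v_2\in R/m_1$. We claim that it equals $\tr DX_{v_2'}$. Neither side depends on the lift $v_2$ or changes when a coboundary is added to $D$. By \eqref{eq:cob} we may therefore assume that $D=e_1\xi$ for a row vector $\xi$. Both sides are then $\xi v_2'$.

Each $v_i'$ has $q^l$ lifts. After the substitution $v_2'\mapsto-v_2'$ we obtain $\phi_\m=q^{(r-1)l}\Psi_{m_1}\phi_{\m'}$, where $\phi_{\m'}$ is formed in rank $r-1$. Now \eqref{eq:phim} follows by induction.
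\end{proof}

\section{Reciprocity}\label{sec:reciprocity}

The partial Fourier transform
\[
\cF\phi(B,v)=q^{-d^2/2}\sum_A\psi(\tr AB)\,\phi(A,v)
\]
is a unitary operator on $\mathcal H_d$. We will show that it preserves $\mathfrak F_d$ by finding, for each $\h$, an automorphic function whose coefficients are those of $\cF^{-1}\varepsilon_\h$. In this section $b=1$, so quadruples are pairs $(A,X)$. For $h_1\mid a$ put
\begin{equation}\label{eq:Phih}
\Phi^a_\h(A,X)=q^{-d^2/2}\sum_{B:\ BX=XC_a}\bar\psi(\tr AB)\,\varepsilon_\h(B,Xe_1).
\end{equation}

\begin{proposition}\label{prop:poincare}
The function $\Phi^a_\h$ satisfies the conditions of Proposition~\ref{prop:dictionary}. The corresponding function on points is $P^a_\h$.
\end{proposition}

\begin{proof}
Condition (Q1) is clear, and (Q3) holds because $\tr XYB=\tr C_aYX$ when $BX=XC_a$.

Define the \emph{standard pair} on $k^d=\bigoplus_iR/h_i$ as follows. The map $X$ is the reduction $R/a\to R/h_1$, and $A$ is the sum of the reductions $R/h_i\to R/h_{i+1}$. This pair is generating, and its point is $(\Lambda_\h,\omega'_\h)$. We prove by induction on the length of $\h$ that $\Phi^a_\h$ is supported on the orbit of the standard pair under the substitutions (Q1) and (Q3), and that it has the value $q^{-\sum(\deg h_i)^2/2}$ at that pair.

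The equation $BX=XC_a$ says that $X$ is $R$-linear. So in a nonzero term of \eqref{eq:Phih}, the map $X$ is the reduction $R/a\to R/h_1$ followed by an injection. By (Q1) we may take the injection to be the standard one. With $l=\deg h_1$ and $d'=d-l$, write
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
B=\begin{pmatrix}C_{h_1}&D\\0&B'\end{pmatrix}.
\]
Then $\tr AB=\tr A_{11}C_{h_1}+\tr A_{21}D+\tr A_{22}B'$. Insert \eqref{eq:Psi}. The sum over $D$ contributes $q^{ld'}$ and forces $A_{21}=X_{v'}$. With $\h'=(h_2,h_3,\dots)$, this gives
\[
\Phi^a_\h(A,X)=q^{-l^2/2}\,\bar\psi(\tr A_{11}C_{h_1})\;\Phi^{h_1}_{\h'}(A_{22},A_{21}).
\]
The value at the standard pair follows. Conjugation by the matrices $\left(\begin{smallmatrix}1&\zeta\\0&g'\end{smallmatrix}\right)$ fixes $X$ and induces all the substitutions (Q1) and (Q3) on $(A_{22},A_{21})$. So on the support we can make $(A_{22},A_{21})$ standard. A substitution (Q3) then makes $A_{11}$ and $A_{12}$ zero, which completes the induction.

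Thus the function attached to $\Phi^a_\h$ has the support required of $P^a_\h$, and it equals $P^a_\h$ once multiplied by the normalizing factor $q^{d(r-1)/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
If $a(B)v=0$, there is exactly one $X$ with $BX=XC_a$ and $Xe_1=v$. Hence \eqref{eq:Phih} gives
\[
\sum_{Xe_1=v}\Phi^a_\h(A,X)=\cF^{-1}\varepsilon_\h(A,v).
\]
The function $P^a_\h$ corresponds to $q^{d(r-1)/2}\Phi^a_\h$. By Proposition~\ref{prop:expansion},
\begin{equation}\label{eq:rows}
\cF^{-1}\varepsilon_\h=\sum_{|\m|=d}\Omega_\chi(\h,\m)\,\varepsilon_\m .
\end{equation}
The left side does not involve $a$. Since $\cF$ is unitary and the $\varepsilon_\m$ are orthonormal, (i) follows, and $\cF$ preserves $\mathfrak F_d$. Taking the inner product with $\varepsilon_\m$ and using \eqref{eq:conj}, we find
\begin{equation}\label{eq:Omega}
\Omega_\chi(\h,\m)=\frac{q^{-d^2/2}}{|\GL_d(k)|}\sum_{A,B,v}\bar\psi(\tr AB)\,\varepsilon^\chi_\h(B,v)\,\varepsilon^{\bar\chi}_\m(A,v).
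\end{equation}
Interchanging $A$ and $B$ proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:B}}]
Let $\phi(A,v)=\sum_{Xe_1=v}\Phi(A,X)$. By (Q3), the Fourier transform of $\Phi$ in $A$ is supported on $BX=XC_a$. So $\cF\phi$ is supported on $a(B)v=0$, and it determines $\Phi$. By Proposition~\ref{prop:expansion} and \eqref{eq:rows} it lies in $\mathfrak F_d$. It is therefore a combination of the $\varepsilon_\h$ with $h_1\mid a$, and on positive points of degree $d$ the function $\varphi$ is a combination of the $P^a_\h$. These functions are linearly independent, and each is supported on one orbit, so their supports are disjoint. Evaluating at $\Lambda_\h$ gives the coefficients. The second formula follows from Theorem~\ref{thm:A}(i).
\end{proof}

\section{Exchanging rank and level}\label{sec:exchange}

\subsection{The transform}

Let $w'=(A',X',U',Z')$ denote a quadruple with $r$ and $s$ interchanged. Put
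\begin{gather*}
\langle w,w'\rangle=\tr AA'+\tr XU'+\tr UX'+\tr ZZ',\\
\hat\Phi(w')=q^{-(d+r)(d+s)/2}\sum_w\psi(\langle w,w'\rangle)\,\Phi(w).
\end{gather*}
For $\varphi\in\cS_d^+(\psi,\alpha,\beta)$, the conditions involving $\alpha$ and $\beta$ read
\begin{equation}
\Phi(A,Xx^{-1},yU,yZx^{-1})=\alpha(x)\beta(y)\,\Phi(w)\qquad(x\in(R/a)^\times,\ y\in(R/b)^\times).\tag{Q4}
\end{equation}

\begin{lemma}\label{lem:swap}
If $\Phi$ satisfies \textup{(Q1)--(Q4)} for $(\psi,\alpha,\beta)$, then $\hat\Phi$ satisfies them for $(\bar\psi,\beta,\alpha)$.
\end{lemma}

\begin{proof}
For (Q1) and (Q4) this is the invariance of the pairing. Making the substitutions (Q3) and (Q2) in the sum over $w$ gives, respectively,
\begin{align*}
\hat\Phi(w')&=\hat\Phi(A',X',U'+YA'-C_aY,Z'+YX'),\\
\hat\Phi(w')&=\bar\psi(\tr C_b\eta X')\,\hat\Phi(A'+X'\eta,X',U'+Z'\eta,Z').
\end{align*}
These are (Q2) and (Q3) for the dual data.
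\end{proof}

The support condition is more delicate. We first record the standard fact that underlies the compatibility of Fourier transforms with parabolic restriction; compare \cite{Lus}. Let $Q_0\subset Q_1$ be subspaces of the space of quadruples, and let
\[
\rho\Phi(w)=|Q_0|^{-1/2}\sum_{w_0\in Q_0}\Phi(w+w_0)\qquad(w\in Q_1/Q_0).
\]
By orthogonality of characters, the unitary Fourier transform of $\rho\Phi$ is $\rho'\hat\Phi$, where $\rho'$ is attached to $Q_1^\perp\subset Q_0^\perp$. We use this for a decomposition $k^d=V_1\oplus V_2$ in two cases:
\[
\begin{array}{lll}
\rho_{\mathrm I}:&Q_1=\{A_{21}=0,\ X_2=0\},&Q_0\text{ consists of the blocks }A_{12},\,U_2;\\[2pt]
\rho_{\mathrm{II}}:&Q_1=\{A_{21}=0,\ U_1=0\},&Q_0\text{ consists of the blocks }A_{12},\,X_1.
\end{array}
\]
In each case $Q_1^\perp\subset Q_0^\perp$ has the same description in the primed variables. So \emph{both $\rho_{\mathrm I}$ and $\rho_{\mathrm{II}}$ commute with the Fourier transform}.

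\begin{lemma}\label{lem:support}
Let $\Phi$ satisfy \textup{(Q1)--(Q4)}, with $\beta^n$ primitive. Then $\Phi$ is supported on generating quadruples if and only if $\rho_{\mathrm I}\Phi=0$ whenever $V_2\neq0$.
\end{lemma}

\begin{proof}
If $V_2\neq0$, no quadruple in $Q_1$ is generating. This proves one direction.

For the other, let $w$ be a quadruple that is not generating. Take $V_1=\pi(R^r)$, so that $w\in Q_1$. Let $\tilde A_1$ be the restriction of $\tilde A$ to $k^s\oplus V_1$, and let $I=\tilde\pi(R^r)$. Let $D\colon V_2\to k^s\oplus V_1$ have the components $U_2$ and $A_{12}$. By (Q1) and (Q2), the value $\Phi(w)$ does not change when a coboundary $\zeta A_{22}-\tilde A_1\zeta$ is added to $D$. By (Q3), with $Y$ vanishing on $V_1$, it does not change when $\tilde XY$ is added. In view of \eqref{eq:cob}, we may therefore add any element of $\Hom_k(V_2,I)$.

Suppose first that $I\supset k^s$. Then $I=k^s\oplus V_1$ and $V_2\neq0$. The function $\Phi$ is constant on $w+Q_0$, and $\rho_{\mathrm I}\Phi=0$ gives $\Phi(w)=0$.

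Otherwise $I\cap k^s$ is a proper ideal of $R/b$. By primitivity there is a unit $y_0$ modulo $b$ that acts trivially on this ideal and has $\beta(y_0)^n\neq1$. Represent $y_0$ by a polynomial for which $y_0(A_{22})$ is invertible, and put $y=y_0^n$. Since $I$ maps onto $V_1$, we may assume that $A_{12}=0$.

Let $\gamma$ act as $1$ on $I$, as $y$ on $k^s$, and as $y(A_{22})$ on $V_2$. It is $R$-linear on $I+k^s=k^s\oplus V_1$. Conjugation by $\gamma$ therefore changes only $U_2$, into $y(C_b)U_2\,y(A_{22})^{-1}$. By \eqref{eq:cob} this differs from $U_2$ by a coboundary, so the value of $\Phi$ is unchanged. On the other hand, by (Q1), (Q2) and (Q4) the value is multiplied by
\[
\beta(y)\,\chi(\det y(A_{22}))=\beta(y_0)^n\neq1 .
\]
Hence $\Phi(w)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $\varphi\in\cS_d^+(\psi,\alpha,\beta)$. By Lemmas~\ref{lem:swap} and~\ref{lem:support}, and because $\rho_{\mathrm I}$ commutes with the Fourier transform, $\hat\Phi$ is supported on generating quadruples. By Proposition~\ref{prop:dictionary} it defines an element $\hat\varphi\in\cS_d^+(\bar\psi,\beta,\alpha)$. The same construction with $\bar\psi$ is the inverse map.

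We prove (ii) first. Let $\varphi$ have degree $d+j$, and take $\dim V_1=j$ and $\dim V_2=d$. Then $\rho_{\mathrm{II}}\Phi$ is a function of $A_{11}$ and of a quadruple $w_2$ on $V_2$. It vanishes unless $w_2$ is generating, because the module of $w_2$ is the quotient of that of $w$ by $V_1$.

Let $P(w_2)=(L,z,\omega)$. Each choice of $(A_{12},X_1)$ gives an $R$-linear map $\sigma=\pi|_L\colon L\to V_1$. The map $(A_{12},X_1)\mapsto\sigma$ is linear. It is onto $\Hom_R(L,V_1)$, as one sees by pushing out $L\subset R^r$ along $\sigma$, so its fibers have $q^{jd}$ elements. The quadruple $w$ is generating exactly when $\sigma$ and $z|_{\ker\sigma}$ are onto, and its lattice is then $\ker\sigma$. A pair $(A_{11},\sigma)$ with $\sigma$ onto is the same as a sublattice $L'$ together with a basis of $L/L'$. Therefore
\[
\sum_{A_{11}}\overline{c(A_{11})}\;\rho_{\mathrm{II}}\Phi(A_{11},w_2)=q^{jd/2}\,|\GL_j(k)|\;T_c\varphi(P(w_2)).
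\]
The constant does not involve $r$ or $s$. Now (ii) follows from Parseval's formula in $A_{11}$, since $\rho_{\mathrm{II}}$ commutes with the Fourier transform.

For (i), let $Z_0=e_1e_r^*$, where $e_r^*$ is the last coordinate function. The quadruple $(A,X,0,Z_0)$ has $z=z_0$. By Proposition~\ref{prop:expansion},
\[
\phi(A,v):=q^{-d(r-1)/2}\sum_{Xe_1=v}\Phi(A,X,0,Z_0)=\sum_\m W_\varphi(\m)\,\varepsilon_\m(A,v).
\]
By \eqref{eq:rows}, the left side of (i) is the coefficient of $\varepsilon_\h$ in $\cF\phi$.

Express $\Phi$ through $\hat\Phi$ by Fourier inversion. The sum over $X$ forces $U'=e_1\xi$ for a row vector $\xi$, and we obtain
\begin{equation}\label{eq:Fphi}
\cF\phi(B,v)=q^{-(d+ds+rs)/2}\sum_{X',\xi,Z'}\bar\psi(\xi v+e_r^*Z'e_1)\,\hat\Phi(B,X',e_1\xi,Z').
\end{equation}
Suppose that $a(B)$ is invertible. For each $\xi$ there is then a unique $\eta$ with $\eta B-C_a\eta=e_1\xi$. From
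\[
\eta B^i-C_a^i\eta=\sum_{j<i}C_a^j\,e_1\xi\,B^{i-1-j}
\]
we get $e_r^*\eta\,a(B)=\xi$. Replace $Z'$ by $Z'+\eta X'$ and apply (Q2). The summand in \eqref{eq:Fphi} becomes
\[
\bar\psi\bigl(\xi(v+a(B)^{-1}X'e_1)+e_r^*Z'e_1\bigr)\,\hat\Phi(B,X',0,Z').
\]
The sum over $\xi$ contributes $q^d$ and forces $X'e_1=-a(B)v$. By (Q1) with $g=-a(B)$, we may replace this condition by $X'e_1=v$ at the cost of a factor $\chi(\det a(B))$.

Next group the $Z'$ according to $y=Z'e_1\in R/a$. By (Q4), the sum of $\hat\Phi$ over such a group is multiplied by $\alpha(x)$ when $y$ is multiplied by a unit $x$. Since $\alpha$ is primitive, only units $y$ contribute, and the sum over them gives $q^{r/2}\tau(\alpha)$. Altogether
\[
\cF\phi(B,v)=\tau(\alpha)\,\chi(\det a(B))\;q^{-d(s-1)/2}\sum_{X'e_1=v}\ q^{-r(s-1)/2}\sum_{Z'e_1=e_1}\hat\Phi(B,X',0,Z').
\]
For generating $(B,X')$, the lattice $L$ has index prime to $a$. So the $q^{r(s-1)}$ matrices $Z'$ in the last sum give exactly the maps $z\colon L\to R/a$ that occur in the definition of $W^*_{\hat\varphi}$. Proposition~\ref{prop:expansion}, in rank $s$, now gives
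\begin{equation}\label{eq:final}
\cF\phi(B,v)=\tau(\alpha)\,\chi(\det a(B))\sum_{\h\text{ prime to }a}W^*_{\hat\varphi}(\h)\,\varepsilon_\h(B,v)
\end{equation}
whenever $a(B)$ is invertible. On the support of $\varepsilon_\h$ we have $\chi(\det a(B))=\left(\frac a\h\right)$. Comparing coefficients proves (i).\qed

\subsection{Cusp forms}

\begin{lemma}\label{lem:elliptic}
Let $a$ be irreducible. Then every genuine function of type $a$ and level $b$ is cuspidal, and in each degree these functions form a finite-dimensional space.
\end{lemma}

\begin{proof}
The matrix $C_a$ preserves no proper nonzero subspace. So $\Xi\mapsto\tr C_a\Xi$ is nonzero on the nilradical of every proper parabolic subalgebra of $\Mat_r(k)$. Hence $\psi_a$ is nontrivial on the intersection of $K_1$ with the unipotent radical of any proper parabolic subgroup of $\GL_r(F_\infty)$, and all constant terms vanish.

By the Birkhoff decomposition, every lattice is $\kappa L_0$ with $\kappa\in K$ and $L_0=\bigoplus t^{d_i}Re_i$, where $d_1\leq\dots\leq d_r$. Suppose that $d_{i+1}-d_i>s$. Let $\Xi$ be supported in the first $i$ rows and the last $r-i$ columns, and put $u=1+\Xi\,b\,t^{-s-1}\in K_1$. Then $(u-1)L_0\subset bL_0$, and $u$ has order dividing the characteristic. So $\kappa u\kappa^{-1}$ fixes every point over $\kappa L_0$. For suitable $\Xi$ we have $\psi_a(\kappa u\kappa^{-1})\neq1$, and so the function vanishes at these points. In each degree only finitely many tuples $(d_i)$ remain, and each gives finitely many orbits.
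\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:D}}]
Choose a nonconstant $f\in R$ prime to $ab$. On either side of the duality there is a Hecke operator $T_0$ given by the single sublattice $f^nL$. It is invertible on $\cS$. It commutes with every $T_c$, because the scalar $f^n$ is central in the cover.

By Lemma~\ref{lem:elliptic} and the invertibility of $T_0$, the dimension of $\cS_d^+$ is bounded on one side. By Theorem~\ref{thm:C} it is bounded on both. Every lattice becomes positive after multiplication by a high power of $f^n$. It follows on both sides that each $\cS_d$ is finite-dimensional, and that $\cS_d=\cS_d^+$ for large $d$.

An eigenform therefore has compact support modulo the center. Its constant terms vanish far out in the cusps and are finite under the centers of the Levi subgroups \cite[I.2.7, I.3.2]{MW}. Hence they vanish identically.

The eigenvalue system $\lambda$ of an eigenform is not zero, as $T_0$ is invertible. We claim that for $\lambda\neq0$, restriction to positive points is a bijection from the $\lambda$-eigenspace of $\cS$ to that of $\prod_d\cS_d^+$. A nonzero element of either eigenspace is nonzero in arbitrarily large degrees. This gives injectivity. It also shows that a nonzero eigenvector $\varphi^+$ in $\prod_d\cS_d^+$ has a nonzero eigenvalue $\lambda_0$ under $T_0$. In each degree, $\lambda_0^{-i}T_0^i\varphi^+$ is independent of $i$ for large $i$, and it defines the required extension. The corollary now follows from Theorem~\ref{thm:C}(ii).
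\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:E}}]
The function $\hat\varphi$ has rank $1$, level $a$ and type $t$, so it is invariant under $K_1$. In degree $d$ it is determined by its value $c$ at the point with $L=t^dR$, $z(t^d)=1$ and $\omega=\omega_{(t^d)}$. Moving this point by $h/t^d\in K_1$ gives $W_{\hat\varphi}(h)=c\,\alpha(h)$ for every monic $h$ of degree $d$. Therefore
\[
\sum_hW_{\hat\varphi}(h)\,\varepsilon_{(h)}(B,v)=c\,\alpha(\det(t-B))\,\chi\bigl(\det(v,Bv,\dots,B^{d-1}v)\bigr).
\]
Apply \eqref{eq:final} to $\hat\varphi$, whose transform is $\varphi$, and evaluate at $(C_m,e_1)$. The only basis vector that is nonzero there is $\varepsilon_{(m)}$, with the value $1$. This gives the formula, with $c_d$ a nonzero multiple of $c$.
\end{proof}

\end{document}
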